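# A short proof that entropy solutions are characterized by their particle paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fjordholm, Mæhlen and Ørke proved that a weak solution of a scalar conservation law in one space dimension is the entropy solution if and only if its particle paths are unique, and that it is then a push-forward of its initial data. We give a short proof of the full theorem from two elementary observations. First, the entropy flux through a curve may be estimated on whichever side of the curve is more favourable. Second, almost every member of a family of disjoint curves avoids the jumps of the solution at almost every time. The proof also gives an exact formula for the Kruzhkov entropy dissipation.

## 1. Statement and background

Let $f\in C^1(\mathbb R)$ and $u_0\in L^\infty(\mathbb R)$, and write $\mathbb R_+=[0,\infty)$. Let $u\in L^\infty(\mathbb R\times\mathbb R_+)$ be a weak solution of
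$$
\partial_tu+\partial_xf(u)=0,\qquad u(\cdot,0)=u_0 .
$$
We assume throughout:

**(R)** For a.e. $t$, the function $u(\cdot,t)$ has a representative with one-sided limits $u(x\pm,t)$ at every $x$.

This holds if $u(\cdot,t)\in BV_{\rm loc}(\mathbb R)$ for a.e. $t$. For $c\in\mathbb R$ put
$$
A_c(w)=\frac{f(w)-f(c)}{w-c}\quad(w\ne c),\qquad A_c(c)=f'(c),\qquad q_c(w)=|w-c|\,A_c(w).
$$
The function $A_c$ is continuous, and $q_c$ is Kruzhkov's entropy flux. For $\varphi\in C_c^\infty(\mathbb R\times\mathbb R_+)$ let
$$
D_c(\varphi)=\int_0^\infty\!\!\int_{\mathbb R}\bigl(|u-c|\,\partial_t\varphi+q_c(u)\,\partial_x\varphi\bigr)\,dx\,dt+\int_{\mathbb R}|u_0-c|\,\varphi(x,0)\,dx .
$$
The solution $u$ is the *entropy solution* if $D_c(\varphi)\ge0$ for all $c$ and all $\varphi\ge0$. This is equivalent to the entropy inequality for all convex entropies [8].

A *$c$-path* is a Filippov solution of $\dot\gamma=A_c(u(\gamma,t))$. Under (R), this means a Lipschitz curve satisfying
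$$
\min_\pm A_c\bigl(u(\gamma(t)\pm,t)\bigr)\le\dot\gamma(t)\le\max_\pm A_c\bigl(u(\gamma(t)\pm,t)\bigr)\qquad\text{for a.e. }t. \tag{1}
$$
The $c$-paths are *well-posed* if, for every $x\in\mathbb R$ and $s\ge0$, there is exactly one $c$-path on $[s,\infty)$ with $\gamma(s)=x$. In that case $t\mapsto X_t(x)=X^c_t(x)$ denotes the path starting at $(x,0)$.

**Theorem.** *Under these assumptions, $u$ is the entropy solution if and only if the $c$-paths are well-posed for every $c\in\mathbb R$. More precisely:*

**(a)** *Let $u$ be the entropy solution and let $c\in\mathbb R$. Any two $c$-paths $\alpha,\beta$ on $[s,t]$ satisfy, for every $k>0$,*
$$
|\beta(t)-\alpha(t)|\le\Bigl(1+\frac{\|u-c\|_\infty}{k}\Bigr)|\beta(s)-\alpha(s)|+(t-s)\,\omega(k), \tag{2}
$$
*where $\omega(k)$ is the oscillation of $A_c$ on $[c-k,c+k]$. In particular, the $c$-paths are well-posed.*

**(b)** *If the $c$-paths are well-posed for a given $c$, then*
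$$
u(\cdot,t)=c+(X_t)_\#(u_0-c)\qquad\text{for all }t\ge0. \tag{3}
$$

**(c)** *In the situation of* (b), *let $\tau(x)\in[0,\infty]$ be the infimum of the times at which the path from $x$ meets a path from another initial point. Then*
$$
D_c(\varphi)=\int_{\{\tau<\infty\}}\varphi\bigl(X_{\tau(x)}(x),\tau(x)\bigr)\,|u_0(x)-c|\,dx. \tag{4}
$$
*In particular, $D_c(\varphi)\ge0$ for $\varphi\ge0$.*

Since paths have bounded speed, (2) also gives continuous dependence on the starting point $(x,s)$. The theorem therefore remains true if this is included in the meaning of "well-posed".

### Previous results

The equivalence and formula (3) are the Main Theorem of Fjordholm, Mæhlen and Ørke [6, Theorem 1.1]. They state it for $BV_{\rm loc}$ data and solutions, and remark that one-sided limits suffice. They also prove an estimate of the form (2) [6, Proposition 5.5].

Special cases of the uniqueness of paths were known earlier. Poupaud and Rascle [10] treated Riemann problems for Burgers' equation, and Colombo and Marson [2] treated concave fluxes. Dashti and Duong [4] study stability of paths for strictly convex or concave fluxes. The later papers [7, 9] quote the theorem from [6]. I know of no proof of the full theorem other than the one in [6].

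### What is new

The contribution is the proof, together with the identity (4), which sharpens the inequality obtained in [6].

| Step | Proof in [6] | Proof here |
|---|---|---|
| Entropy implies uniqueness | Velocity compression, proved by case analysis and an expansion in the Kruzhkov parameter, followed by an entropy balance (Propositions 5.1 and 5.3, Lemma 5.4) | One balance for one entropy, with no compression statement |
| Uniqueness implies (3) | Mollified flows, their convergence, a dual equation and a commutator estimate (Theorem 6.1, Lemma 6.4) | The same balance, between two paths that avoid jumps |
| Entropy inequality | $L^1$ convergence of difference quotients of the flow (Lemma 2.3, Proposition 6.5) | Integration along each path until it merges |

No result of [6] is used, but some ideas are borrowed.

- The entropy $\max\{1,|w-c|/k\}$ and its algebraic property in Section 3 come from [6, Section 5.2]. There they give regularity of the flow, using velocity compression.
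- Balances between curves and the use of backward curves are familiar from Dafermos's generalized characteristics [3].
- Giving trajectories a lifetime is familiar from Lagrangian representations of waves; see [1].
- Formula (4) makes precise the picture of cancelling particles and anti-particles in the introduction of [6].

## 2. Preliminaries

Besides elementary measure theory, we use two standard facts.

**Existence of paths.** An ODE with bounded measurable right-hand side has a global Filippov solution from every initial point [5]. Applying this forward and backward in time, every point of $\mathbb R\times\mathbb R_+$ lies on a $c$-path defined on all of $\mathbb R_+$.

**Weak continuity.** After a change on a null set of times, $t\mapsto u(\cdot,t)$ is weak-$*$ continuous in $L^\infty(\mathbb R)$ and equals $u_0$ at $t=0$. Indeed, for $\psi\in C_c^\infty(\mathbb R)$, the equation shows that $t\mapsto\int u\psi\,dx$ agrees a.e. with a Lipschitz function with initial value $\int u_0\psi\,dx$. One then uses a countable $L^1$-dense set of such $\psi$. As usual, (3) refers to this representative.

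To fix pointwise values, set
$$
u(x\pm,t)=\limsup_{n\to\infty}\,n\int_0^{1/n}u(x\pm z,t)\,dz .
$$
These are Borel functions, and for a.e. $t$ they are the limits in (R). We take $u(x,t)=u(x+,t)$ everywhere. The jump set
$$
J=\{(x,t):u(x-,t)\ne u(x+,t)\}
$$
is Borel. For a.e. $t$ its section at time $t$ is countable, because a function with one-sided limits everywhere has at most countably many jumps.

The first lemma is the usual balance between two curves, except that we keep the traces from both sides of each curve.

**Lemma 1 (either side may be used).** *Let $\eta,q$ be continuous functions such that $\partial_t\eta(u)+\partial_xq(u)\le0$ in distributions on $\mathbb R\times(0,\infty)$. For a Lipschitz curve $\gamma$ write*
$$
F^\pm_\gamma(t)=\eta\bigl(u(\gamma(t)\pm,t)\bigr)\,\dot\gamma(t)-q\bigl(u(\gamma(t)\pm,t)\bigr).
$$
*Let $\alpha<\beta$ be Lipschitz curves on an open interval $I\subset(0,\infty)$, and put $M(t)=\int_{\alpha(t)}^{\beta(t)}\eta(u(x,t))\,dx$. Then, in distributions on $I$,*
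$$
M'\le\min_\pm F_\beta^\pm-\max_\pm F_\alpha^\pm .
$$

*Proof.* Fix signs $i,j\in\{+,-\}$ and $0\le\theta\in C_c^\infty(I)$. For small $\varepsilon>0$ and $t\in\operatorname{supp}\theta$, let $\chi_\varepsilon(\cdot,t)$ be the following trapezoid function. It rises linearly from $0$ to $1$ on the interval $P_\varepsilon(t)$ of length $\varepsilon$ adjacent to $\alpha(t)$ on side $i$. It falls linearly back to $0$ on the interval $Q_\varepsilon(t)$ of length $\varepsilon$ adjacent to $\beta(t)$ on side $j$.

Testing with the nonnegative, compactly supported Lipschitz function $\theta\chi_\varepsilon$ gives
$$
-\int\theta'\!\int\eta(u)\chi_\varepsilon\,dx\,dt\le\int\theta\left[\frac1\varepsilon\int_{Q_\varepsilon}\bigl(\eta(u)\dot\beta-q(u)\bigr)dx-\frac1\varepsilon\int_{P_\varepsilon}\bigl(\eta(u)\dot\alpha-q(u)\bigr)dx\right]dt .
$$
By (R) and dominated convergence, $M'\le F_\beta^j-F_\alpha^i$. Thus $M'$ is a Radon measure with nonpositive singular part, and its density is a.e. at most each of the four functions $F_\beta^j-F_\alpha^i$. Take their minimum. ∎

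**Lemma 2 (disjoint curves avoid jumps).** *Let $E\subset\mathbb R\times\mathbb R_+$ and $\Gamma:E\to\mathbb R$ be Borel, with $\Gamma(\cdot,t)$ injective for each $t$. Then $(\Gamma(y,t),t)\notin J$ for a.e. $(y,t)\in E$.*

*Proof.* The exceptional set is Borel, and its section at a.e. time is countable. Apply Fubini's theorem. ∎

## 3. Proof of (a)

Fix $c\in\mathbb R$ and $k>0$, and set
$$
\eta(w)=\max\Bigl\{1,\frac{|w-c|}{k}\Bigr\}=\frac{|w-(c+k)|+|w-(c-k)|}{2k},\qquad q=\frac{q_{c+k}+q_{c-k}}{2k}.
$$
Adding two Kruzhkov inequalities gives $\partial_t\eta(u)+\partial_xq(u)\le0$.

Consider the continuous function $g=\eta A_c-q$. On $[c-k,c+k]$ we have $\eta=1$ and $q$ is constant, so $g$ differs from $A_c$ by a constant. On each half-line $\pm(w-c)\ge k$, both $\eta A_c$ and $q$ equal $\pm f/k$ up to a constant, so $g$ is constant. Hence
$$
\sup g-\inf g=\omega(k).
$$

Let $\gamma$ be a $c$-path. By (1), at a.e. time there is a side on which $\dot\gamma\le A_c(u)$ and a side on which $\dot\gamma\ge A_c(u)$. Since $\eta\ge0$, it follows that
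$$
\min_\pm F^\pm_\gamma\le\sup g,\qquad \max_\pm F^\pm_\gamma\ge\inf g .
$$
So on any open time interval where two $c$-paths satisfy $d:=\beta-\alpha>0$, Lemma 1 and the definition of $\eta$ give
$$
M'\le\omega(k),\qquad d\le M\le Cd,\qquad\text{where } C=1+\|u-c\|_\infty/k. \tag{5}
$$

To prove (2), we may assume $s<t$ and $d(t)>0$. Let $r$ be the last zero of $d$ in $[s,t]$, or $r=s$ if there is none. Then $d>0$ on $(r,t)$ and $d(r)\le|d(s)|$. By (5),
$$
d(t_2)\le C\,d(t_1)+(t_2-t_1)\,\omega(k)\qquad\text{for a.e. }t_1<t_2\text{ in }(r,t).
$$
Letting $t_1\downarrow r$ and $t_2\uparrow t$ proves (2).

If $\alpha(s)=\beta(s)$, then (2) gives $|\beta(t)-\alpha(t)|\le(t-s)\,\omega(k)$, which tends to $0$ as $k\downarrow0$. Paths are therefore unique, and they exist by Section 2. ∎

## 4. Proof of (b)

Assume the $c$-paths are well-posed. Write $v=u-c$, $v_0=u_0-c$ and $a=A_c(u)$.

Paths that meet stay together, so $X_t$ is nondecreasing. It is onto, because every point lies on a path starting at time $0$. It is therefore continuous. Since $|X_t(x)-X_s(x)|\le\|a\|_\infty|t-s|$, the map $X$ is jointly continuous, and preimages of bounded sets under $X_t$ are bounded.

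Fix $T>0$, and label paths by their positions at time $T$:
$$
\xi(y)=\min X_T^{-1}(\{y\}),\qquad \gamma_y(t)=X_t(\xi(y))\quad(0\le t\le T).
$$
The function $\xi$ is increasing, so $(y,t)\mapsto\gamma_y(t)$ is Borel. These paths are pairwise disjoint, since they end at different points. By Lemma 2, there is a set $Y\subset\mathbb R$ of full measure such that, for $y\in Y$, the path $\gamma_y$ lies outside $J$ at a.e. time. For such $y$, (1) says that $\dot\gamma_y(t)=a(\gamma_y(t),t)$ a.e.

Take $y<z$ in $Y$. Apply Lemma 1 to $\gamma_y<\gamma_z$, first with
$$
\eta(w)=w-c,\qquad q(w)=f(w)-f(c)=\eta(w)A_c(w),
$$
and then with $(-\eta,-q)$. Both pairs are allowed, because $u$ is a weak solution. All the boundary terms $F^\pm$ vanish a.e., so $\int_{\gamma_y(t)}^{\gamma_z(t)}v\,dx$ has zero distributional derivative. By weak continuity it is continuous on $[0,T]$, and hence constant. Since $[\xi(y),\xi(z))=X_T^{-1}([y,z))$, we obtain
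$$
\int_{[y,z)}v(x,T)\,dx=\int_{X_T^{-1}([y,z))}v_0(x)\,dx .
$$
The set $Y$ is dense, so these intervals determine a locally finite signed measure. Thus $v(\cdot,T)=(X_T)_\#v_0$, which is (3). ∎

## 5. Proof of (c)

Let $S_t$ be the set of particles that have not merged by time $t$:
$$
S_t=\bigl\{x:\ X_t(x-\tfrac1n)<X_t(x)<X_t(x+\tfrac1n)\text{ for all }n\ge1\bigr\}.
$$
The set $E=\{(x,t):x\in S_t\}$ is Borel. Paths that meet stay together, so the section of $E$ at $x$ is an interval with endpoints $0$ and $\tau(x)$. In particular, $\tau$ is Borel.

The monotone map $X_t$ sends $\mathbb R\setminus S_t$, the union of its nontrivial intervals of constancy, onto a countable set $C_t$. It maps $S_t$ bijectively onto $\mathbb R\setminus C_t$, with an increasing and hence Borel inverse.

The measure $v(x,t)\,dx$ is unchanged by restriction to $\mathbb R\setminus C_t$. So (3) gives $v(\cdot,t)=(X_t)_\#(\mathbf 1_{S_t}v_0)$. Push-forward by a Borel isomorphism commutes with taking absolute values, and therefore
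$$
|v(\cdot,t)|=(X_t)_\#\bigl(\mathbf 1_{S_t}|v_0|\bigr). \tag{6}
$$

Since $X_t$ is injective on $S_t$, Lemma 2 applies to $\Gamma(x,t)=X_t(x)$ on $E$. Together with (1), it shows that for a.e. $x$,
$$
\dot X_t(x)=a(X_t(x),t)\qquad\text{for a.e. }t<\tau(x). \tag{7}
$$

Now use $q_c(u)=a|v|$, then (6) and Fubini's theorem, and finally (7):
$$
\begin{aligned}
D_c(\varphi)&=\int_{\mathbb R}|v_0(x)|\,\varphi(x,0)\,dx+\int_0^\infty\!\!\int_{\mathbb R}(\partial_t\varphi+a\,\partial_x\varphi)\,|v|\,dx\,dt\\
&=\int_{\mathbb R}|v_0(x)|\left[\varphi(x,0)+\int_0^{\tau(x)}(\partial_t\varphi+a\,\partial_x\varphi)(X_t(x),t)\,dt\right]dx\\
&=\int_{\mathbb R}|v_0(x)|\left[\varphi(x,0)+\int_0^{\tau(x)}\frac{d}{dt}\,\varphi(X_t(x),t)\,dt\right]dx .
\end{aligned}
$$
Fubini's theorem applies because the integrands are bounded and have bounded support. The last bracket equals $\varphi(X_{\tau(x)}(x),\tau(x))$ if $\tau(x)<\infty$, and $0$ otherwise. This proves (4). ∎

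**Conclusion of the proof.** If $u$ is the entropy solution, then (a) gives well-posedness for every $c$, and (b) gives the representation formula. Conversely, if the $c$-paths are well-posed for every $c$, then (c) gives every Kruzhkov inequality, including its initial term. ∎

## 6. Two remarks

**Hölder continuity.** If $f'$ is $L$-Lipschitz, then $A_c(w)=\int_0^1f'(c+r(w-c))\,dr$ is $L/2$-Lipschitz, so $\omega(k)\le Lk$. Put $\delta=|\beta(s)-\alpha(s)|$. Optimizing (2) over $k$ gives
$$
|\beta(t)-\alpha(t)|\le\delta+2\sqrt{L\,\|u-c\|_\infty\,(t-s)\,\delta}.
$$
Thus Section 3 also proves the $\tfrac12$-Hölder estimate of [6, Proposition 5.7].

**Hypothesis (R) cannot simply be dropped.** Take $f\in C^1$ with $f(0)=0$ and $f=1$ on $[1,2]$. Let $B\subset\mathbb R$ be a Borel set such that both $B$ and its complement have positive measure in every interval. Then $u(x,t)=1+\mathbf 1_B(x)$ is an entropy solution, since it is stationary and each $q_c(u)$ is constant. On every interval, $A_0(u)=1/u$ has essential infimum $\tfrac12$ and essential supremum $1$. Every line with speed in $[\tfrac12,1]$ is therefore a Filippov solution.

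## References

1. S. Bianchini and E. Marconi, *On the structure of $L^\infty$-entropy solutions to scalar conservation laws in one-space dimension*, Arch. Ration. Mech. Anal. 226 (2017); arXiv:1608.02811. See also their survey *A Lagrangian approach to scalar conservation laws*.
2. R. M. Colombo and A. Marson, *A Hölder continuous ODE related to traffic flow*, Proc. Roy. Soc. Edinburgh Sect. A 133 (2003).
3. C. M. Dafermos, *Generalized characteristics and the structure of solutions of hyperbolic conservation laws*, Indiana Univ. Math. J. 26 (1977).
4. M. Dashti and D.-L. Duong, *Stability of particle trajectories of scalar conservation laws and applications in Bayesian inverse problems*, arXiv:2307.14536.
5. A. F. Filippov, *Differential equations with discontinuous right-hand side*, Mat. Sb. 51(93) (1960), Theorem 4.
6. U. S. Fjordholm, O. H. Mæhlen and M. C. Ørke, *The particle paths of hyperbolic conservation laws*, arXiv:2306.10885.
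7. U. S. Fjordholm and M. C. Ørke, *Stochastic perturbation and zero noise limit for scalar conservation laws*, arXiv:2510.24475.
8. S. N. Kruzhkov, *First order quasilinear equations in several independent variables*, Mat. Sb. 81(123) (1970).
9. M. C. Ørke, *Convergence rate for a semidiscrete approximation of scalar conservation laws*, ESAIM Math. Model. Numer. Anal. 60 (2026), 761–784.
10. F. Poupaud and M. Rascle, *Measure solutions to the linear multi-dimensional transport equation with non-smooth coefficients*, Comm. Partial Differential Equations 22 (1997).
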